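\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\tr}{\operatorname{tr}}
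\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Chow}{\operatorname{\mathbf{Chow}}}
\newcommand{\Tor}{{\operatorname{Tor}}}
\newcommand{\Zar}{{\operatorname{Zar}}}
\newcommand{\ur}{{\operatorname{ur}}}
\newcommand{\nor}{{\operatorname{nor}}}
\newcommand{\crys}{{\operatorname{crys}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\begin{document}

\title[Integral birational motives of surfaces]
{Integral birational motives of surfaces \\ and de Rham--Witt forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


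\begin{abstract}
Let $S$ be a smooth projective surface with a decomposition of the diagonal over an algebraically closed field of any characteristic $p$. We prove that an integral correspondence $T \to S$ vanishes as a morphism of normalized birational motives if it kills $H^1(S,\Q/\Z)$, the Brauer group, and the global de Rham--Witt forms of positive degree. The obstruction to realizing a homomorphism of these invariants by a correspondence lies in the third unramified cohomology of $S \times T$. This extends theorems of Sato and Yamazaki to the $p$-primary part. It follows that the torsion order of $S$, which Kahn determined up to a power of $p$, is the exponent of $\Br(S) \oplus H^2(S,W\sO)$. We also show that the vanishing criterion fails for torsion correspondences to certain K3 and bielliptic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p \ge 0$, and let $\Chow^\nor_\Z$ be Kahn's category of normalized birational motives over $k$ \cite{K1}. For smooth projective varieties $S$ and $T$ one has
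\[
\Chow^\nor_\Z(T,S)=\Coker\bigl(\CH_0(S) \to \CH_0(S_{k(T)})\bigr).
\]
The purpose of this paper is to describe this group for a surface $S$ with a decomposition of the diagonal, without inverting $p$.

\subsection{The integral exact sequence}
A \emph{decomposition of the diagonal} is understood with rational coefficients: $S$ has one if every zero-cycle class of degree zero on $S_{k(S)}$ is torsion. In that case $\Chow^\nor_\Z(T,S) \cong \CH_0(S_{k(T)})_\Tor$. Suppose that $S$ is such a surface. Building on work of Kahn \cite{K1} and Vishik \cite{Vi}, Sato and Yamazaki \cite[Theorems 1.1, 7.1]{SY} obtained a sequence
\begin{equation}\label{eq:SY}
0 \to \Chow^\nor_\Z(T,S) \to \bigoplus_{i=1,2}\Hom(H^i_\ur(S),H^i_\ur(T)) \to \frac{H^3_\ur(S \times T)}{H^3_\ur(T)} \to 0
\end{equation}
which is exact away from $p$. Here $H^i_\ur$ is the unramified cohomology with coefficients in $\Q/\Z(i-1)$, so that $H^1_\ur=H^1(-,\Q/\Z)$ and $H^2_\ur=\Br$. (See Remark \ref{rem:SY} for the form of the last term.)

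They also found two obstacles at $p$ \cite[\S 1.4, Remark 3.9]{SY}. Their proof splits the Chow motive of $S$ into Tate motives and a torsion motive, as in \cite{GO}, and a supersingular K3 surface has no such splitting over $\Z$. Moreover \eqref{eq:SY} itself is not exact over $\Z$. A supersingular Enriques surface in characteristic two is non-zero in $\Chow^\nor_\Z$, although it has the same unramified logarithmic Hodge--Witt cohomology as a point.

The middle term therefore has to be changed. For a smooth variety $X$, put
\[
\sW^i(X):=\varinjlim_n H^0(X,W_n\Omega^i), \qquad \sW^+(X):=\bigoplus_{i \ge 1}\sW^i(X),
\]
where the transition maps lift a form and multiply it by $p$. These groups carry operators $F$, $V$, $d$, and there is a natural map $\delta : \sW^1(X) \to \Br(X)$. They are zero by convention if $p=0$. We consider the triple
\[
\bH(X):=\bigl(H^1_\ur(X),\ H^2_\ur(X),\ \sW^+(X)\bigr).
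\]
A morphism $\bH(X) \to \bH(Y)$ is a triple of homomorphisms that respects all of this structure (Definition \ref{def:H}). From now on $H^i_\ur$ includes its $p$-primary part.

\begin{theorem}[Theorem \ref{thm:exact}]\label{thm:A}
Let $S$ be a smooth projective surface over $k$ with a decomposition of the diagonal. For every smooth projective variety $T$, the action of correspondences fits into an exact sequence
\[
0 \to \Chow^\nor_\Z(T,S) \overset{\Phi}{\to} \Hom(\bH(S),\bH(T)) \to \frac{H^3_\ur(S \times T)}{H^3_\ur(T)} \to 0.
\]
\end{theorem}

Away from $p$ this is \eqref{eq:SY}, of which we give an independent proof. We do not decompose the motive of $S$. As a result, the injectivity of $\Phi$ on $\CH_0(S_{k(T)})_\Tor$ and the exactness in the middle require only $b_1(S)=0$ and $b_2(S)=\rho(S)$, and do not depend on Bloch's conjecture.

As in \cite{K1}, we study cycles of codimension two through cohomology of weight two. The main new step is a duality theorem over a local ring $A$ of $T$ (Theorem \ref{thm:duality}), which describes $H^4(S_A,\Z_p(2))$ by its action on the cohomology of $S$. The idea of viewing logarithmic classes as morphisms over the Cartier--Dieudonn\'e--Raynaud ring comes from work of Ekedahl \cite{E2} and Milne--Ramachandran \cite{MR}, where it appears at the level of derived categories.

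\subsection{Vanishing on birational functors}
A contravariant functor $G$ from smooth projective varieties to abelian groups is \emph{normalized, birational, and motivic} \cite{K1} if it vanishes on $\Spec k$, inverts birational morphisms, and extends additively to effective Chow motives with coefficients in $\Z$. The next result is the integral form of \cite[Theorems 1.2, 7.3]{SY}, where $G$ takes values in $\Z[1/p]$-modules if $p>0$.

\begin{theorem}[Theorem \ref{thm:faithful}]\label{thm:B}
Let $S$ and $T$ be as in Theorem \ref{thm:A}. If a correspondence $f : T \to S$ acts as zero on $H^1_\ur$, $H^2_\ur$, $\sW^1$ and $\sW^2$, then $G(f)=0$ for every normalized, birational, and motivic functor $G$.
\end{theorem}

\subsection{Explicit computation of the torsion order}
The \emph{torsion order} $\Tor(S)$ is the order of the identity of $S$ in $\Chow^\nor_\Z$. Kahn \cite[Corollary 6.4]{K1} proved that it equals the exponent of $\NS(S)_\Tor$ up to a power of $p$. Lower bounds for its $p$-part are provided by differential forms \cite{CL}, by the Brauer group \cite{ABBB}, and by the invariants studied in \cite{BRS, KOY}. We obtain the exact value.

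\begin{theorem}[Theorem \ref{thm:order}, Corollary \ref{cor:trivial}]\label{thm:C}
Let $S$ be as in Theorem \ref{thm:A}. Then
\[
\Tor(S)=\exp\bigl(\Br(S) \oplus H^2(S,W\sO)\bigr).
\]
The group $\CH_0(S)$ is universally trivial if and only if $\NS(S)$ is torsion free and $H^2(S,\sO)=0$.
\end{theorem}

Over $\C$ the last criterion is known from \cite{ACP}; see also \cite{GO}. For a supersingular K3 surface with a decomposition of the diagonal, we find that $\Tor(S)=p$ and that $\Chow^\nor_\Z(S,S)$ is a finite field. For a supersingular Enriques surface over an uncountable field, $H^3_\ur(S \times S)$ turns out to be uncountable (Examples \ref{ex:K3} and \ref{ex:Enriques}).

\subsection{A remark on the hypothesis}
The map $\Phi$ is defined for every surface $S$, and one may ask whether it is always injective, at least on torsion. The answer is negative, and neither $b_1=0$ nor $b_2=\rho$ can be omitted.

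\begin{theorem}[Propositions \ref{prop:converse}, \ref{prop:K3}, \ref{prop:biell}]\label{thm:D}
\begin{enumerate}
\item Suppose that $k$ has infinite transcendence degree over its prime field, and let $S$ be a smooth projective surface with $b_1(S)=0$. Then $\Phi$ is injective on $\Chow^\nor_\Z(T,S)$ for all $T$ if and only if $S$ has a decomposition of the diagonal.
\item Over $\C$ there are surfaces $S$, $T$ and a non-zero torsion element of $\Chow^\nor_\Z(T,S)$ that acts as zero on unramified cohomology. One can take for $S$ a K3 surface (so $b_1=0$), and one can take a bielliptic surface (so $b_2=\rho$).
\end{enumerate}
\end{theorem}

The first example in (2) rests on a theorem of Beauville \cite{B}. The second uses a theorem of Gabber and Colliot-Th\'el\`ene \cite{CT}, and surfaces of the type for which Alexandrou \cite{A} disproved the existence of a universal zero-cycle. We do not determine for which irregular surfaces $\Phi$ is injective (Problem \ref{prob}).

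\subsection*{Organization of the paper}
\S 2 collects the known results that we use and defines $\bH$. In \S 3 we describe the cohomology of $S$. \S 4 contains a K\"unneth formula for the de Rham--Witt complex, from which the duality theorem is deduced in \S 5. The exact sequence is established in \S 6. Its consequences and some examples are in \S 7, and Theorem \ref{thm:D} is proved in \S 8.

\subsection*{Notations and conventions}
\begin{itemize}
\item If $p>0$, then $W=W(k)$, with Frobenius $\sigma$. If $p=0$, all de Rham--Witt groups are zero, and the statements about them and about the prime $p$ are to be skipped.
\item Varieties are integral. A scheme is \emph{essentially smooth} if it is a localization of a smooth variety. We write $X_A=X \times_k \Spec A$.
\item Cohomology is \'etale unless indicated otherwise. For a pro-sheaf it is the cohomology of $R\varprojlim R\Gamma$. Pull-backs along projections are often omitted.
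\item $A_0(X)$ is the degree zero part of $\CH_0(X)$. The Betti and Picard numbers are $b_i(X)$ and $\rho(X)$.
\item For an abelian group $M$, we write $M[m]$, $M\{\ell\}$ and $M_\Tor$ for the $m$-torsion, the $\ell$-primary torsion and the torsion. Its exponent is $\exp(M)$, and $T_pM=\varprojlim M[p^n]$.
\end{itemize}

\section{Preliminaries}

\subsection{Decomposition of the diagonal}\label{sect:diag}
Let $X$ be a smooth projective variety with a decomposition of the diagonal. Then $b_1(X)=0$ and $b_2(X)=\rho(X)$ \cite[Proposition 3.1.4]{KS}. The integer $\Tor(X)$ kills $A_0(X_K)$ for every field $K \supset k$ \cite{CL, K1}. In particular the divisible group $A_0(X)$ is zero, and
\begin{equation}\label{eq:nor}
\Chow^\nor_\Z(T,X) \cong A_0(X_{k(T)})=\CH_0(X_{k(T)})_\Tor.
\end{equation}

\subsection{The de Rham--Witt complex}\label{sect:drw}
Let $X$ be essentially smooth. The operators of $W_\bullet\Omega^\bullet_X$ satisfy
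\begin{equation}\label{eq:rel}
\begin{gathered}
FV=VF=p, \quad FdV=d, \quad dF=pFd, \quad Vd=pdV, \\
x \cdot Vy=V(Fx \cdot y).
\end{gathered}
\end{equation}
The complex $W\Omega^\bullet$ has no $p$-torsion, and $W\Omega^\bullet/p \to \Omega^\bullet$ is a quasi-isomorphism \cite[I.3]{I}. The operator $F^n$ induces an isomorphism
\begin{equation}\label{eq:cartier}
W_n\Omega^i \cong H^i(W\Omega^\bullet/p^n)
\end{equation}
(see \cite[III.1.4]{IR}, \cite[\S 2.7]{BLM}). For affine $X$ these statements hold for global sections. By \cite[I.3.2, II.1.2]{IR}, the sheaf $\Fil^nW\Omega^i:=\ker(W\Omega^i \to W_n\Omega^i)$ has a resolution
\begin{equation}\label{eq:resol}
0 \to W\Omega^{i-1} \xrightarrow{(F^n,-F^nd)} W\Omega^{i-1} \oplus W\Omega^i \xrightarrow{dV^n+V^n} \Fil^nW\Omega^i \to 0.
\end{equation}
There is an exact sequence of \'etale pro-sheaves \cite[I.5.7.2]{I}
\begin{equation}\label{eq:pro}
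0 \to W_\bullet\Omega^i_{\log} \to W_\bullet\Omega^i \xrightarrow{1-F} W_\bullet\Omega^i \to 0.
\end{equation}

Multiplication by $p$ on $W_{n+1}\Omega^i$ induces an injection $\ul p : W_n\Omega^i \to W_{n+1}\Omega^i$ \cite[I.3.4]{I}, which commutes with $F$, $V$, $d$. Put
\[
W_\infty\Omega^i:=\varinjlim_{\ul p}W_n\Omega^i, \qquad \nu^i:=\varinjlim_{\ul p}W_n\Omega^i_{\log}.
\]
For example $W_\infty(k)=W \otimes \Q_p/\Z_p$, on which $V=\sigma^{-1}$. We have an exact sequence of \'etale sheaves
\begin{equation}\label{eq:ind}
0 \to \nu^i \to W_\infty\Omega^i \xrightarrow{V-1} W_\infty\Omega^i \to 0.
\end{equation}
Indeed, $1-F : W_n\Omega^i \to W_n\Omega^i/dV^{n-1}\Omega^{i-1}$ is onto with kernel $W_n\Omega^i_{\log}$ \cite[Lemme 2]{CSS}, and $V$ embeds its target in $W_{n+1}\Omega^i$ \cite[I.3.21]{I}. The composition is $V-\ul p$. Finally $V$ is onto on $W_\infty\Omega^i$, since $\ul px=VF\wt x$ for a lift $\wt x$ of $x$. The connecting maps of \eqref{eq:ind} are denoted by $\delta$.

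\subsection{Hodge--Witt cohomology of surfaces}\label{sect:hw}
Let $S$ be a smooth projective surface. We use the following results of Illusie \cite[I.3.7, II.2, II.3]{I}.
\begin{itemize}
\item $H^j(S,W_n\Omega^i)$ has finite length. The torsion of $H^j(S,W\Omega^i)$ has finite exponent, and $(H^j(S,W\Omega^i)_\Q,\,p^iF)$ is the part of $H^{i+j}_\crys(S/W)_\Q$ with slopes in $[i,i+1)$.
\item $H^j(S,W\Omega^i)$ is finitely generated over $W$ for $j \le 1$. The groups $H^0(S,W\Omega^i)$ and $H^1(S,W\sO)$ are torsion free, and $F$ is an automorphism of $W\Omega^2_S$.
\item The only differential of the slope spectral sequence that can be non-zero is $d : H^2(S,W\sO) \to H^2(S,W\Omega^1)$.
\end{itemize}
By Ekedahl's duality \cite{E1}, the cup product and the trace $\tr : H^2(S,W_n\Omega^2) \cong W_n(k)$ give a perfect pairing between $H^j(S,W_n\Omega^i)$ and $H^{2-j}(S,W_n\Omega^{2-i})$. In the limit we get
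\begin{equation}\label{eq:ekedahl}
H^j(S,W\Omega^i) \cong \Hom_W\bigl(H^{2-j}(S,W_\infty\Omega^{2-i}),\,W_\infty(k)\bigr),
\end{equation}
and $F$ on the left is adjoint to $V$ on the right.

For a proper morphism $g : Y \to X$ of essentially smooth schemes of relative dimension $r$, Gros \cite[Chapitre II]{Gr} defined Gysin maps
\[
g_* : H^{j+r}(Y,W_n\Omega^{i+r}) \to H^j(X,W_n\Omega^i)
\]
and their logarithmic versions; see also \cite[\S 2]{CR}. They are functorial and satisfy the projection formula. They commute with restriction in $n$, with $F$, $V$, $d$, $\ul p$, and with $\delta$. (Only even $r$ will occur, so there are no signs.) For the projection $q : S_A \to \Spec A$, the map $q_*$ equals $\tr$ on classes coming from $H^2(S,W_n\Omega^\bullet)$, where $\tr$ is zero in degrees $\ne 2$.

\subsection{Unramified and motivic cohomology}\label{sect:ur}
Put $\Z/\ell^n(i)=\mu_{\ell^n}^{\otimes i}$ for a prime $\ell \ne p$, and $\Z/p^n(i)=W_n\Omega^i_{\log}[-i]$. These define $\Z_\ell(i)$ and $\Q/\Z(i)$. For $X$ essentially smooth, let $\sH^i$ be the Zariski sheafification of $H^i(-,\Q/\Z(i-1))$, and put $H^i_\ur(X)=H^0_\Zar(X,\sH^i)$. Then $H^1_\ur(X)=H^1(X,\Q/\Z)$ and
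\[
H^2_\ur(X)=\Br(X)=H^2(X,\Q/\Z(1))/(\Pic(X) \otimes \Q/\Z).
\]
Every stalk of $\sH^i$ embeds in the generic stalk \cite{BO, GS}. The same holds for $W_n\Omega^i$, which is a successive extension of locally free sheaves \cite[I.3.9]{I}.

Let $\Z(2)$ be the motivic complex on the \'etale site. Its reductions modulo prime powers are the complexes above (see \cite{GL} for the prime $p$). There is a functorial exact sequence \cite[Proposition 2.9]{K2}, which includes the $p$-part:
\begin{equation}\label{eq:kahn}
0 \to \CH^2(X) \to H^4(X,\Z(2)) \to H^3_\ur(X) \to 0.
\end{equation}
The Bockstein map $\beta : H^3(X,\Q/\Z(2)) \to H^4(X,\Z(2))_\Tor$ is onto, and its composition with the map to $H^3_\ur(X)$ is the natural one.

\subsection{The invariant $\bH$}\label{sect:H}
Put $\sW^i(X)=H^0(X,W_\infty\Omega^i)$ and $\sW^\bullet(X)=\bigoplus_{i \ge 0}\sW^i(X)$, and let $\sW^+(X)$ be the part of positive degree. We write $\Hom_R$ for the group of degree preserving $W$-linear maps that commute with $F$, $V$ and $d$. The composition of $\delta : \sW^1(X) \to H^1(X,\nu^1)$ with the map to $\Br(X)$ is again denoted by $\delta$.

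\begin{definition}\label{def:H}
For essentially smooth $X$ and $Y$, let $\Hom(\bH(X),\bH(Y))$ be the group of triples $(\phi_1,\phi_2,\psi)$ with
\[
\phi_i \in \Hom(H^i_\ur(X),H^i_\ur(Y)), \qquad \psi \in \Hom_R(\sW^+(X),\sW^+(Y)),
\]
such that $\phi_2\delta=\delta\psi$ on $\sW^1(X)$.
\end{definition}

For $i>0$ the functors $H^i_\ur$ and $\sW^i$ are normalized, birational, and motivic (see \cite{BRS}, \cite{KOY} and \cite[Proposition 9.1]{SY}). If a correspondence $f : T \to S$ has generic fibre $\sum n_x[x]$ over $K=k(T)$, its action is determined by
\begin{equation}\label{eq:transfer}
(f^*\alpha)|_K=\sum n_x\operatorname{Tr}_{k(x)/K}(\alpha|_x).
\end{equation}
We write $\Phi(f) \in \Hom(\bH(S),\bH(T))$ for this action.

Let $S$ be a smooth projective surface and $A$ a local ring of a smooth variety. A class $\xi \in H^4(S_A,\Z(2))$ has images in $H^4(S_A,\Z/\ell^n(2))$ for all primes $\ell$, and hence in $H^2(S_A,W_n\Omega^2)$. The formula
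\begin{equation}\label{eq:action}
\xi^*\alpha:=q_*(\xi \cup \alpha)
\end{equation}
defines maps $H^j(S,\Q/\Z(i)) \to H^j(A,\Q/\Z(i))$ and $\sW^\bullet(S) \to \sW^\bullet(A)$. They commute with $\delta$. The second commutes with $F$, $V$, $d$ by \eqref{eq:rel}, since the Hodge--Witt class of $\xi$ is fixed by $F$ and killed by $d$. A class in $H^4(S_A,\Z_p(2))$ acts on the $p$-primary groups in the same way. The class of a closed point of $S_K$ is the Gysin image of $1$. Hence, by the projection formula, \eqref{eq:action} agrees with \eqref{eq:transfer} for cycle classes.

\section{Cycles and cohomology on the surface}

\begin{setting}\label{set:S}
Until the end of \S 7, $S$ is a smooth projective surface over $k$ with $b_1(S)=0$ and $b_2(S)=\rho(S)$. We fix a closed point $o \in S$.
\end{setting}

\subsection{Cycles}
The first lemma uses only $b_1(S)=0$.

\begin{lemma}\label{lem:cycles}
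Let $U$ be essentially smooth with function field $K$. The kernel of the surjection $\CH^2(S \times U) \to \CH_0(S_K)$ is generated by cycles $C \times D$ and $S \times Z$, where $C$ and $D$ are divisors on $S$ and $U$, and $Z$ has codimension two in $U$. It is zero if $U$ is local.
\end{lemma}
\begin{proof}
The Picard scheme of $S$ has dimension zero, so $\Pic(S_L)=\Pic(S)=\NS(S)$ for every field $L \supset k$. The kernel is generated by the groups $\CH^1(S \times D)$, for prime divisors $D \subset U$. By localization over the generic point of $D$, such a group is generated by the cycles $C \times D$ and $S \times Z$ with $Z \subset D$. If $U$ is local, then $\CH^1(U)=\CH^2(U)=0$.
\end{proof}

\subsection{Cohomology}
Put $L^i:=H^1(S,W\Omega^i_{\log})$ for $i=1,2$.

\begin{lemma}\label{lem:coh}
\begin{enumerate}
\item Let $\ell \ne p$ be a prime. Then $H^1(S,\Z_\ell)=0$ and $H^2(S,\Z_\ell(1))=\NS(S) \otimes \Z_\ell$. The Bockstein maps give isomorphisms
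\[
H^1_\ur(S)\{\ell\} \cong H^2(S,\Z_\ell)_\Tor, \qquad \Br(S)\{\ell\} \cong H^3(S,\Z_\ell(1)),
\]
and both groups are abstractly isomorphic to $\NS(S)\{\ell\}$.
\item We have $H^1(S,W\sO)=0$ and $H^0(S,W\Omega^i)=0$ for $i>0$. The groups $H^2(S,W\sO)$ and $H^2(S,W\Omega^1)$ have finite exponent.
\item For $i=1,2$ we have $H^1(S,W\Omega^i)=L^i \otimes_{\Z_p}W$. Moreover $L^1=\NS(S) \otimes \Z_p$, and $L^2$ is finite.
\item We have $\Br(S)\{p\} \cong H^2(S,W\Omega^1)^{F=1}$, and $H^1(S,\Z/p^n)$ embeds in $H^2(S,W\sO)$ for every $n$.
\item The groups $H^1_\ur(S)$, $H^2_\ur(S)$ and $\sW^+(S)$ have finite exponent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from the Kummer sequence and Poincar\'e duality.

(2) By hypothesis the rational crystalline cohomology vanishes in odd degrees, and equals $\NS(S) \otimes W[1/p]$ in degree two. The latter has slope one. Now apply \S\ref{sect:hw}.

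(3) We claim that $F$ is bijective on $H^1(S,W\Omega^i)$. This is clear for $i=2$. Since $H^0(S,\Fil^1W\Omega^2)=0$ by (2), the sequence \eqref{eq:resol} shows that $(F,-Fd)$ is injective on $H^1(S,W\Omega^1)$. As $d=0$ on this group, $F$ is injective on it. Hence $F$ is bijective on its torsion, which has finite length. It is also bijective on the torsion free quotient, where it has slope zero. This proves the claim.

As $k$ is algebraically closed, a finitely generated $W$-module $N$ with a $\sigma$-linear bijection $F$ equals $N^{F=1} \otimes_{\Z_p}W$. In our case $N^{F=1}=L^i$ by \eqref{eq:pro} and (2). Thus $L^1$ has rank $\rho(S)$ and $L^2$ is finite. The Kummer sequence embeds $\NS(S) \otimes \Z_p$ in $L^1$ with torsion free cokernel $T_p\Br(S)$, which must therefore vanish.

(4) By (3), the Bockstein map identifies $\Br(S)\{p\}$ with the torsion of $H^2(S,W\Omega^1_{\log})$. Since $1-F$ is onto on $L^1 \otimes W$, the latter group equals $H^2(S,W\Omega^1)^{F=1}$, which is torsion. Next, $H^1(S,\Z/p^n)$ embeds in $H^1(S,W_n\sO)$ by the Artin--Schreier--Witt sequence. This group embeds in $H^2(S,W\sO)$, because $W_n\sO=W\sO/V^n$ and $H^1(S,W\sO)=0$.

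(5) follows from (1), (2), (4) and \eqref{eq:ekedahl}.
\end{proof}

\begin{remark}\label{rem:b1}
The same arguments show that $H^1_\ur(S)$ and $\sW^1(S)$ have finite exponent under the sole assumption $b_1(S)=0$.
\end{remark}

\begin{lemma}\label{lem:nu}
For $i=0,1$ there is an exact sequence
\[
0 \to \sW^i(S)/(V-1) \overset{\delta}{\to} H^1(S,\nu^i) \to \Hom_{\Z_p}(L^{2-i},\Q_p/\Z_p) \to 0,
\]
in which $\alpha \in H^1(S,\nu^i)$ is sent to $\lambda \mapsto \tr(\lambda \cup \alpha)$. The first term is zero for $i=0$.
\end{lemma}
\begin{proof}
By duality and Lemma \ref{lem:coh} (3), we have $H^1(S,W_\infty\Omega^i)=\Hom_{\Z_p}(L^{2-i},W_\infty(k))$, with $V$ acting through $\sigma^{-1}$ on $W_\infty(k)$. Now take the cohomology of \eqref{eq:ind}, and note that $\sW^0(S)=W_\infty(k)$.
\end{proof}

\section{A K\"unneth formula}

The formula of this section is a variant of the description of the de Rham--Witt complex of a torus \cite[I.2]{I} and of a polynomial extension \cite[Theorem B]{HM}; compare also \cite{E2}. We prove it in the form that we need.

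\begin{setting}\label{set:A}
In \S 4 and \S 5 we assume $p>0$, and $A$ is the local ring of a smooth variety at a point, not necessarily closed. Choose units $x_1,\dots,x_e$ such that $A$ is a localization of an \'etale $k[x_1^{\pm1},\dots,x_e^{\pm1}]$-algebra. Let $\wt A$ be its $p$-adically complete, formally \'etale lift over $W[x_1^{\pm1},\dots,x_e^{\pm1}]$, and let $\varphi$ be the lift of Frobenius with $\varphi(x_j)=x_j^p$.
\end{setting}

Let $\wO$ be the completed de Rham complex of $\wt A$ over $W$. It is the exterior algebra over $\wt A$ on the forms $\dlog x_j$. Extend $\varphi$ to an injective ring endomorphism of $\wO$ fixing these forms, so that $d\varphi=p\varphi d$. The lift of Frobenius determines a map of differential graded algebras $\wO \to W\Omega^\bullet_A$ which carries $\varphi$ to $F$ \cite[0.1.3]{I}.

We have $\wO=\bigoplus_I x^I\varphi\wO$, where $I$ runs through $\{0,\dots,p-1\}^e$. For $I \ne 0$, let $j(I)$ be the least $j$ with $I_j \ne 0$. Let $P_I \subset x^I\varphi\wO$ consist of the forms that do not involve $\dlog x_{j(I)}$, and put $P:=\bigoplus_{I \ne 0}P_I$.

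\begin{lemma}\label{lem:P}
We have $\wO=\varphi\wO \oplus P \oplus dP$, and $d$ is injective on $P$.
\end{lemma}
\begin{proof}
Each $x^I\varphi\wO$ is a subcomplex, whose differential modulo $p$ is multiplication by $\sum I_j\dlog x_j$. For $I \ne 0$, the map $P_I \oplus P_I \to x^I\varphi\wO$, $(a,b) \mapsto a+db$ is therefore bijective modulo $p$. Both sides are complete and torsion free, so it is bijective.
\end{proof}

Below, tensor products with $\wO$ and its summands are taken over $W$, and a tensor also denotes the corresponding product of forms.

\begin{proposition}\label{prop:kunneth}
For every smooth $k$-algebra $B$, the map
\begin{align*}
(W_n\Omega^\bullet_B \otimes \wO) \oplus \bigoplus_{s=1}^{n-1}(W_{n-s}\Omega^\bullet_B \otimes P)^{\oplus 2} &\to W_n\Omega^\bullet_{B \otimes_k A},\\
(u,(y_s,z_s)_s) &\mapsto u+\sum_s(V^sy_s+dV^sz_s)
\end{align*}
is bijective.
\end{proposition}
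\begin{proof}
Put $C=W\Omega^\bullet_B$. The product $C \otimes \wO \to W\Omega^\bullet_{B \otimes A}$ is a map of torsion free complexes, and modulo $p$ both map quasi-isomorphically to $\Omega^\bullet_{B \otimes A}$. Hence it is a quasi-isomorphism modulo $p^n$. By \eqref{eq:cartier}, it suffices to show that
\begin{equation}\label{eq:Fn}
(u,(y_s,z_s)_s) \mapsto F^nu+\sum_s(p^sF^{n-s}y_s+F^{n-s}dz_s)
\end{equation}
is a bijection onto $H^*((C \otimes \wO)/p^n)$. Here $F$ stands for $F \otimes \varphi$. Lemma \ref{lem:P} gives a decomposition of complexes
\[
\wO=\varphi^n\wO \oplus \bigoplus_{r=0}^{n-1}(\varphi^rP \oplus \varphi^rdP), \qquad d(\varphi^ra)=p^r\varphi^r(da).
\]
Modulo $p^n$, the first summand is flat over $W_n(k)$ with zero differential. It contributes $H^*(C/p^n) \otimes \varphi^n\wO$, and $u \mapsto F^nu$ is a bijection onto this group by \eqref{eq:cartier}.

Fix $r$, and put $s=n-r$ and $D=(C \otimes (\varphi^rP \oplus \varphi^rdP))/p^n$. Consider the maps of complexes
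\[
(C/p^r) \otimes \varphi^rP \xrightarrow{\ p^s\ } D \longrightarrow (C/p^r) \otimes \varphi^rdP.
\]
The first is injective, the second is the projection, and their composition is zero. The kernel of the second modulo the image of the first is
\[
((C/p^s) \otimes \varphi^rP) \oplus ((p^rC/p^nC) \otimes \varphi^rdP).
\]
This is a shifted cone of an isomorphism, so it is acyclic. We thus have a long exact sequence
\[
\cdots \to H^*(C/p^r) \otimes \varphi^rP \to H^*(D) \to H^*(C/p^r) \otimes \varphi^rdP \to \cdots.
\]
For $r=0$ it shows $H^*(D)=0$. Let $r>0$. For $z=c \otimes a$, the cycle $F^rdz$ projects to $\pm F^rc \otimes \varphi^rda$. By \eqref{eq:cartier}, this gives a bijection from $W_r\Omega^\bullet_B \otimes P$ to the right term, so the long sequence breaks into short ones. Likewise $y \mapsto F^ry$ is a bijection onto the left term. Hence $(y,z) \mapsto p^sF^ry+F^rdz$ is a bijection onto $H^*(D)$, and \eqref{eq:Fn} is bijective.
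\end{proof}

Put $N_j:=H^j(S,W\Omega^\bullet)$. For a direct summand $Q$ of the $W$-module $\wO$, write
\[
N_j \hotimes Q:=\varprojlim_n \bigl(H^j(S,W_n\Omega^\bullet) \otimes Q\bigr).
\]
This group is $p$-adically separated. We grade it by the total degree of forms.

\begin{corollary}\label{cor:expansion}
\begin{enumerate}
\item The elements of $H^j(S_A,W\Omega^\bullet)$ are exactly the sums
\begin{equation}\label{eq:expansion}
u+\sum_{s \ge 1}(V^sy_s+dV^sz_s), \qquad u \in N_j \hotimes \wO, \quad y_s,z_s \in N_j \hotimes P,
\end{equation}
and this expression is unique.
\item We have $H^0(S_A,W\Omega^2)=W\Omega^2_A$, and the cup product gives an isomorphism
\[
(L^2 \otimes_{\Z_p}W(A)) \oplus (L^1 \otimes_{\Z_p}W\Omega^1_A) \cong H^1(S_A,W\Omega^2)
\]
under which $1 \otimes F$ corresponds to $F$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Proposition \ref{prop:kunneth} is functorial in $B$, and $\wO$ and $P$ are flat over $W$. Using the \v Cech complex of a finite affine covering of $S$, we get the same decomposition for $H^j(S_A,W_n\Omega^\bullet)$. The resulting inverse systems satisfy the Mittag-Leffler condition, since $H^j(S,W_n\Omega^\bullet)$ has finite length. We may therefore pass to the limit.

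(2) For $j \le 1$ the module $N_j$ is finitely generated. By the Mittag-Leffler condition and Chevalley's lemma, the system $(H^j(S,W_n\Omega^\bullet))_n$ is pro-isomorphic to $(N_j/p^n)_n$. So $N_j \hotimes Q=N_j \otimes Q$. By Lemma \ref{lem:coh} we have $N_0=W$ and $N_1=(L^1 \oplus L^2) \otimes_{\Z_p}W$. For $\lambda \in L^i$ we have $V^s(\lambda a)=\lambda V^sa$ and $dV^s(\lambda a)=\pm\lambda\,dV^sa$. It remains to compare (1) with the expansion in $W\Omega^\bullet_A$, which is the case $B=k$ of the proposition.
\end{proof}

\section{Duality over a local ring}

\subsection{The Hodge--Witt part}
If $\xi \in H^2(S_A,W\Omega^2)$ is fixed by $F$, then $d\xi=p^nF^nd\xi$ for all $n$, whence $d\xi=0$. So \eqref{eq:action} defines an element $\xi^*$ of $\Hom_R(\sW^\bullet(S),\sW^\bullet(A))$.

\begin{proposition}\label{prop:HW}
The map $\xi \mapsto \xi^*$ is an isomorphism
\[
H^2(S_A,W\Omega^2)^{F=1} \cong \Hom_R(\sW^\bullet(S),\sW^\bullet(A)).
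\]
\end{proposition}
\begin{proof}
Put $N=N_2$ and $Y=N \hotimes P$. By Lemma \ref{lem:P} and the Leibniz rule, $d$ is injective on $Y$ and
\begin{equation}\label{eq:Y}
N \hotimes (P \oplus dP)=Y \oplus dY.
\end{equation}
We compare both sides of the proposition with the group
\[
Z:=\{u \in N \hotimes \wO \text{ of degree two} \mid u-Fu \in dY\}.
\]

\emph{Step 1.} Write $\xi \in H^2(S_A,W\Omega^2)$ as in \eqref{eq:expansion}. Then
\[
F\xi=(Fu+py_1+dz_1)+\sum_{s \ge 1}\bigl(V^s(py_{s+1})+dV^sz_{s+1}\bigr).
\]
If $F\xi=\xi$, then $y_s=py_{s+1}$ for all $s$, and so $y_s=0$. Thus $F\xi=\xi$ if and only if all $y_s$ vanish, all $z_s$ are equal to one element $z$, and $u-Fu=dz$. Hence $\xi \mapsto u$ is a bijection from $H^2(S_A,W\Omega^2)^{F=1}$ to $Z$.

\emph{Step 2.} Let $\pi : \sW^\bullet(A) \to \wO \otimes \Q_p/\Z_p$ be the projection onto the first summand in Proposition \ref{prop:kunneth} for $B=k$. It sends $\omega+\sum(V^sa_s+dV^sb_s) \in W_n\Omega^\bullet_A$ to $\omega/p^n$. It is $W$-linear and commutes with $d$. As $\wO/p^n$ is free over $W_n(k)$, Ekedahl's duality shows that the pairing $\langle u,\alpha\rangle:=(\tr \otimes 1)(u\alpha)$ gives an isomorphism
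\begin{equation}\label{eq:pairing}
N \hotimes \wO \cong \Hom_W(\sW^\bullet(S),\wO \otimes \Q_p/\Z_p).
\end{equation}
Elements of degree two correspond to maps that preserve the degree.

For $\xi$ as in Step 1, the map $\pi \circ \xi^*$ corresponds to $u$. Indeed, for $\alpha \in H^0(S,W_n\Omega^\bullet)$ we have
\[
(dV^sz)\alpha=dV^s(z \cdot F^s\alpha) \pm V^s(z \cdot F^sd\alpha).
\]
Both products in parentheses lie in $H^2(S,W_{n-s}\Omega^\bullet) \otimes P$. So $q_*$ maps this element into $dV^sP+V^sP$, which is killed by $\pi$.

It now suffices to show that $\psi \mapsto \pi \circ \psi$ embeds $\Hom_R(\sW^\bullet(S),\sW^\bullet(A))$ in $Z$.

\emph{Step 3: injectivity.} If $\pi \circ \psi=0$, the image of $\psi$ is a subgroup of $\ker(\pi)$ stable under $F$ and $d$. Suppose that it contains a non-zero element $\omega=\sum(V^sa_s+dV^sb_s)$ of $W_n\Omega^\bullet_A$. If some $a_s$ is non-zero, replace $\omega$ by $d\omega=\sum dV^sa_s$. So we may assume $\omega=\sum_{s \ge t}dV^sb_s$ with $b_t \ne 0$ in $P/p^{n-t}$. Then $\pi(F^t\omega)=db_t/p^{n-t}$ is non-zero by Lemma \ref{lem:P}, a contradiction.

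\emph{Step 4: the image lies in $Z$.} Let $u$ correspond to $\pi \circ \psi$. Since $\pi \circ \psi$ commutes with $d$, we have
\[
\langle du,\alpha\rangle=d\langle u,\alpha\rangle-\langle u,d\alpha\rangle=0
\]
for all $\alpha$. Thus $du=0$. Let $\epsilon$ be the projection of $\wO$ onto $\varphi\wO$ along $P \oplus dP$. For $\eta \in \wO$ and $a,b \in P$ we have $V(\varphi\eta+a+db)=p\eta+Va+p\,dVb$, and $V$ preserves $\ker(\pi)$. It follows that $\varphi\pi V=\epsilon\pi$. On the other hand $\tr(c \cdot V\alpha)=\sigma^{-1}\tr(Fc \cdot \alpha)$ in $W_\infty(k)$ for $c \in N$. Therefore
\[
\langle Fu,\alpha\rangle=\varphi\langle u,V\alpha\rangle=\varphi\pi V\psi(\alpha)=\epsilon\langle u,\alpha\rangle,
\]
that is, $Fu=(1 \otimes \epsilon)u$. By \eqref{eq:Y} we can write $u-Fu=y+dz$ with $y,z \in Y$. Then $dy=du-pFdu=0$, so $y=0$ and $u \in Z$.
\end{proof}

\subsection{The logarithmic part}
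Put $D^i:=H^1(A,\nu^i)$ for $i=0,1$. Thus $D^0=H^1(A,\Q_p/\Z_p)$ and $D^1=\Br(A)\{p\}$. These groups are divisible, because $H^2(A,W_n\Omega^i_{\log})=0$ on an affine scheme. The groups $H^0(A,W_n\Omega^i_{\log})$ are $\Z/p^n$ and $A^\times/p^n$, and their restriction maps are onto. Consequently
\begin{equation}\label{eq:tate}
W\Omega^i_A/(1-F)=H^1(A,W\Omega^i_{\log})=T_pD^i \qquad (i=0,1).
\end{equation}
Let $\sM(A)$ be the group of triples $(\theta_0,\theta_1,\psi)$ with
\[
\theta_i \in \Hom(H^1(S,\nu^i),D^i), \qquad \psi \in \Hom_R(\sW^\bullet(S),\sW^\bullet(A)),
\]
such that $\theta_i\delta=\delta\psi$ on $\sW^i(S)$ for $i=0,1$.

\begin{theorem}\label{thm:duality}
The action \eqref{eq:action} is an isomorphism $H^4(S_A,\Z_p(2)) \cong \sM(A)$. It induces an isomorphism
\[
H^4(S_A,\Z_p(2))_\Tor \cong \Hom(\bH(S),\bH(A))\{p\}.
\]
\end{theorem}
\begin{proof}
We take the cohomology of \eqref{eq:pro} on $S_A$. By Corollary \ref{cor:expansion} (2), \eqref{eq:tate} and Proposition \ref{prop:HW}, we get an exact sequence
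\[
0 \to \bigoplus_{i=0,1}L^{2-i} \otimes_{\Z_p}T_pD^i \to H^4(S_A,\Z_p(2)) \to \Hom_R(\sW^\bullet(S),\sW^\bullet(A)) \to 0.
\]
The first map is the cup product, up to sign. The second factors through $\sM(A)$. Write $L^\vee=\Hom_{\Z_p}(L,\Q_p/\Z_p)$. By Lemma \ref{lem:nu}, the triples with $\psi=0$ form the group $\bigoplus_i\Hom((L^{2-i})^\vee,D^i)$. It remains to see that the induced map
\[
\bigoplus_{i=0,1}L^{2-i} \otimes T_pD^i \to \bigoplus_{i=0,1}\Hom((L^{2-i})^\vee,D^i)
\]
is bijective. It is triangular, since $L^2 \cup H^1(S,\nu^1)=0$ on a surface. By the projection formula, its diagonal entries are up to sign the canonical maps $L \otimes T_pD \to \Hom(L^\vee,D)$. Such a map is bijective when $L$ is finitely generated and $D$ is divisible, as one checks for $L=\Z_p$ and $L=\Z/p^a$. This proves the first assertion.

By Lemma \ref{lem:coh} (5), an element $(\theta_0,\theta_1,\psi)$ of $\sM(A)$ is torsion if and only if $\psi$ kills the divisible group $\sW^0(S)$ and $\theta_1$ kills the divisible group $\Pic(S) \otimes \Q_p/\Z_p$. The maps $d$ and $\delta$ vanish on $\sW^0(S)$. Hence the torsion elements are exactly the $p$-primary triples of Definition \ref{def:H}.
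\end{proof}

\begin{lemma}\label{lem:H3}
The subgroup of $H^3(S_A,\Z_p(2))$ generated by $q^*H^3(A,\Z_p(2))$ and $L^1 \cup H^0(A,W\Omega^1_{\log})$ has torsion cokernel.
\end{lemma}
\begin{proof}
By \eqref{eq:pro} and Corollary \ref{cor:expansion} (2), the cokernel of $q^*$ is the kernel of $1-F$ on $(L^2 \otimes W(A)) \oplus (L^1 \otimes W\Omega^1_A)$. The finite groups $L^2$ and $L^1_\Tor$ contribute only torsion. A free complement $L'$ of $L^1_\Tor$ contributes $L' \otimes H^0(A,W\Omega^1_{\log})$.
\end{proof}

\section{The integral exact sequence}

The characteristic is arbitrary again, and $S$ is as in Setting \ref{set:S}.

\subsection{Statement}

\begin{theorem}\label{thm:exact}
Let $T$ be a smooth variety with function field $K$. There is an exact sequence
\[
0 \to \CH_0(S_K)_\Tor \overset{\Phi}{\to} \Hom(\bH(S),\bH(T)) \to \frac{H^3_\ur(S \times T)}{H^3_\ur(T)} \to A_0(S_K) \otimes \Q/\Z,
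\]
where $\Phi$ is given by \eqref{eq:transfer}. The last term is zero if $S$ has a decomposition of the diagonal.
\end{theorem}

In view of \S\ref{sect:diag}, this contains Theorem \ref{thm:A}.

\begin{remark}\label{rem:SY}
In \cite[Theorem 1.1]{SY} the third term is written as $H^3_\ur(S \times T)$. The case $S=\P^2$ shows that one has to divide by $H^3_\ur(T)$. This makes no difference if $\dim T \le 2$. Huryn and Newman \cite{HN} have recently studied $\Chow^\nor_\Z(T,S)$ for Enriques surfaces in characteristic $\ne 2$, and have shown that the computation in \cite[\S 7.3]{SY} is incorrect. We make no use of that computation.
\end{remark}

\subsection{The local case}
Let $A$ be a local ring of $T$, and put
\[
\sE(A):=H^4(S_A,\Z(2))/q^*H^4(A,\Z(2)).
\]
The point $o$ makes this a direct summand of $H^4(S_A,\Z(2))$. Classes coming from $A$ act as zero on $H^j(S,\Q/\Z(i))$ for $j \le 2$ and on $\sW^\bullet(S)$. This follows from the projection formula for $\ell \ne p$, and from $H^4(A,\Z/p^n(2))=0$ at $p$. A torsion class acts as zero on the divisible group $\Pic(S) \otimes \Q/\Z$. So \eqref{eq:action} defines a map
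\[
\Phi_A : \sE(A)_\Tor \to \Hom(\bH(S),\bH(A)).
\]

\begin{proposition}\label{prop:local}
The map $\Phi_A$ is bijective.
\end{proposition}
\begin{proof}
The Bockstein map $\beta : H^3(S_A,\Q/\Z(2)) \to \sE(A)_\Tor$ is onto. It kills the subgroup
\[
J:=q^*H^3(A,\Q/\Z(2))+\Pic(S) \cup (A^\times \otimes \Q/\Z),
\]
since the second term comes from $H^3(S_A,\Z(2)) \otimes \Q/\Z$. It suffices to show that $\Phi_A\beta$ is onto and that its kernel lies in $J$. The target is torsion by Lemma \ref{lem:coh} (5), so we may treat each prime separately.

At $p$, the map $\Phi_A\beta$ is the composition of the surjection
\[
H^3(S_A,\Q_p/\Z_p(2)) \to H^4(S_A,\Z_p(2))_\Tor
\]
with the isomorphism of Theorem \ref{thm:duality}. Its kernel is $H^3(S_A,\Z_p(2)) \otimes \Q_p/\Z_p$, which lies in $J$ by Lemma \ref{lem:H3}.

Let $\ell \ne p$, and fix an isomorphism $\Z_\ell \cong \Z_\ell(1)$. Put $H^i=H^i(S,\Z_\ell)$ and $G^i=H^i(A,\Q_\ell/\Z_\ell)$. By the K\"unneth formula and Poincar\'e duality, $\eta \mapsto q_*(\eta \cup -)$ identifies $H^3(S_A,\Q_\ell/\Z_\ell)$ with the group of morphisms
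\[
R\Gamma(S,\Z_\ell) \to R\Gamma(A,\Q_\ell/\Z_\ell)[-1]
\]
in the derived category of $\Z_\ell$-modules. This group is an extension of $\prod_i\Hom(H^i,G^{i-1})$ by $\prod_i\Ext(H^i,G^{i-2})$. The $\Ext$ groups vanish, since $G^0$ and $G^1=A^\times \otimes \Q_\ell/\Z_\ell$ are divisible and $H^4$ is free. As $H^1=0$, we get
\[
H^3(S_A,\Q_\ell/\Z_\ell) \cong \Hom(H^2,G^1) \oplus \Hom(H^3,G^2) \oplus G^3.
\]
The Leibniz rule for Bockstein maps gives $\beta\eta \cup \alpha=\pm\eta \cup \beta\alpha$ for $\alpha \in H^i(S,\Q_\ell/\Z_\ell)$, where $\beta\alpha \in H^{i+1}$. By Lemma \ref{lem:coh} (1), $\Phi_A\beta$ is therefore, up to signs, the restriction to $H^2_\Tor$ on the first summand, the identity on the second, and zero on the third. It is onto because $H^2_\Tor$ is a direct summand of $H^2$. Its kernel is $\Hom(H^2/H^2_\Tor,G^1) \oplus G^3$. This lies in $J$, because $H^2=\Pic(S) \otimes \Z_\ell$ and the cup product on $H^2/H^2_\Tor$ is unimodular.
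\end{proof}

\subsection{End of the proof}
For $U$ essentially smooth, let $\ol H(U)$ be the kernel of the restriction $H^3_\ur(S \times U) \to H^3_\ur(U)$ along $o$. It is isomorphic to $H^3_\ur(S \times U)/H^3_\ur(U)$. Let $t \in T$ and $A_t=\sO_{T,t}$. By \eqref{eq:kahn} and Lemma \ref{lem:cycles}, we have an exact sequence
\[
0 \to \CH_0(S_K) \to \sE(A_t) \to \ol H(A_t) \to 0,
\]
which maps to the same sequence for $K$. By \S\ref{sect:ur}, the groups $\ol H(A_t)$ embed in $\ol H(K)$, and their intersection is $\ol H(T)$. Hence $\sE(A_t)$ is the inverse image of $\ol H(A_t)$ in $\sE(K)$. Putting $\sE:=\bigcap_t\sE(A_t)$, we get an exact sequence
\[
0 \to \CH_0(S_K) \to \sE \to \ol H(T) \to 0.
\]
In the same way, each component of $\bH(T)$ is the intersection of the corresponding components of the $\bH(A_t)$ inside that of $\bH(K)$. Proposition \ref{prop:local} therefore gives
\[
\sE_\Tor \cong \bigcap_t\Hom(\bH(S),\bH(A_t))=\Hom(\bH(S),\bH(T)).
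\]

The action on $H^0(S,\Q/\Z)$ defines a map $\sE \to \widehat\Z$ which extends the degree. Its image is $\Z$, since $\ol H(T)$ is torsion and $\widehat\Z/\Z$ is torsion free. Its kernel $\sE^0$ contains $\sE_\Tor$ and sits in an exact sequence
\[
0 \to A_0(S_K) \to \sE^0 \to \ol H(T) \to 0.
\]
Tensoring with $\Q/\Z$, we obtain the exact sequence
\[
0 \to A_0(S_K)_\Tor \to \sE_\Tor \to \ol H(T) \to A_0(S_K) \otimes \Q/\Z.
\]
The first map is $\Phi$ by \S\ref{sect:H}. If $S$ has a decomposition of the diagonal, then $A_0(S_K)$ is torsion and the last term vanishes. This proves Theorem \ref{thm:exact}. \qed

\section{Main consequences}

In this section $S$ is a smooth projective surface with a decomposition of the diagonal.

\subsection{Faithfulness of $\bH$}

\begin{theorem}\label{thm:faithful}
Let $T$ be a smooth projective variety, and let $f \in \CH^2(S \times T)$ be a correspondence from $T$ to $S$. The following are equivalent.
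\begin{enumerate}
\item The class of $f$ in $\Chow^\nor_\Z(T,S)$ is zero.
\item $G(f)=0$ for every normalized, birational, and motivic functor $G$ with values in abelian groups.
\item $f$ acts as zero on $H^1_\ur$, $H^2_\ur$, $\sW^1$ and $\sW^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (3) is a special case of (2), and (3) implies (1) by Theorem \ref{thm:exact} and \eqref{eq:nor}. Assume (1). By Lemma \ref{lem:cycles}, $f$ is a sum of cycles $z \times T$, $C \times D$ and $S \times Z$, with $z \in \CH_0(S)$. As morphisms of covariant Chow motives, these factor through the Tate motives of weights $0$, $1$ and $2$ respectively. A normalized functor kills the first. A birational one kills the other two, because their sum is the complement of the motive of $\P^3$ in that of its blow-up at a point. This proves (2).
\end{proof}

\subsection{The torsion order}

\begin{theorem}\label{thm:order}
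We have $\Tor(S)=\exp(\Br(S) \oplus H^2(S,W\sO))$.
\end{theorem}

We need a lemma.

\begin{lemma}\label{lem:m}
If an integer $m$ kills $H^2(S,W\sO)$, then $m\sW^1(S)$ lies in the $W$-span of the finite group $H^0(S,\nu^1) \cong \Pic(S)\{p\}$.
\end{lemma}
\begin{proof}
Put $\Fil=\Fil^nW\Omega^1$. Since $H^0(S,W\Omega^1)=0$, the connecting map $\partial$ identifies $H^0(S,W_n\Omega^1)$ with the kernel of $H^1(S,\Fil) \to H^1(S,W\Omega^1)$. From \eqref{eq:resol} and $H^1(S,W\sO)=0$ we get an exact sequence
\[
H^1(S,W\Omega^1) \xrightarrow{V^n} H^1(S,\Fil) \to H^2(S,W\sO).
\]
As $F$ is bijective on the first group, $V^n$ has the same image as the map $\iota$ induced by $V^nF^n=p^n : W\Omega^1 \to \Fil$. So for $\alpha \in H^0(S,W_n\Omega^1)$ we have $\partial(m\alpha)=\iota(c)$ with $c \in L^1 \otimes W$. Mapping to $H^1(S,W\Omega^1)$ gives $p^nc=0$, that is, $c \in L^1[p^n] \otimes W$. The exact sequence
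\[
0 \to W_\bullet\Omega^1_{\log} \xrightarrow{p^n} W_\bullet\Omega^1_{\log} \to W_n\Omega^1_{\log} \to 0
\]
shows that $\iota(L^1[p^n])=\partial H^0(S,W_n\Omega^1_{\log})$. The lemma follows, since $\iota$ and $\partial$ are $W$-linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $m$ be the right hand side, and put $M=H^2(S,W\Omega^1)$. Apply Theorem \ref{thm:faithful} to the multiples of the identity, and use \eqref{eq:ekedahl}. We find that $\Tor(S)$ is the exponent of
\[
H^1_\ur(S) \oplus \Br(S) \oplus M \oplus H^2(S,W\sO).
\]
By Lemma \ref{lem:coh} (1) and (4), $m$ kills $H^1_\ur(S)$. It remains to prove $mM=0$.

By Lemma \ref{lem:m}, $m\sW^1(S)$ lies in a module of finite length on which $V$ is bijective. So $V$ is bijective on $m\sW^1(S)$. By duality $mM$ has finite length and $F$ is bijective on it. It is thus spanned by its $F$-invariants, and it suffices to show that these vanish.

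We claim that $1-F$ is onto on $M[m]$. The submodule $M':=\bigcup_nF^ndH^2(S,W\sO)$ is stable under $F$ and lies in $M[m]$. The map $1-F$ is onto on $M'$, because
\[
F^ndx=(F-1)F^nd\Bigl(\sum_{j \ge 1}V^jx\Bigr) \qquad (x \in H^2(S,W\sO)).
\]
The quotient $M/dH^2(S,W\sO)$ is a subquotient of $H^3_\crys(S/W)$ by \S\ref{sect:hw}. Hence $M[m]/M'$ has finite length, and $1-F$ is onto on it as $k$ is algebraically closed. This proves the claim.

Now let $y \in M$ be such that $my$ is fixed by $F$. Then $(1-F)y \in M[m]$. By the claim, we may change $y$ by an element of $M[m]$ and assume $Fy=y$. By Lemma \ref{lem:coh} (4), $y$ then lies in $\Br(S)$, and $my=0$.
\end{proof}

\begin{corollary}\label{cor:trivial}
We have $\Tor(S)=1$, that is, $\CH_0(S)$ is universally trivial, if and only if $\NS(S)_\Tor=0$ and $H^2(S,\sO)=0$.
\end{corollary}
\begin{proof}
If $p=0$, then $H^2(S,\sO)=0$ because $b_2=\rho$. If $p>0$, then $H^2(S,\sO)=H^2(S,W\sO)/V$ and $H^2(S,W\sO)$ is $V$-adically separated, so these two groups vanish together. By Theorem \ref{thm:order} we may assume that they vanish. We have to show that $\Br(S)=0$ if and only if $\NS(S)_\Tor=0$. Away from $p$ this is Lemma \ref{lem:coh} (1). If $\NS(S)\{p\}=0$, then Lemma \ref{lem:m} with $m=1$ gives $\sW^1(S)=0$. Hence $H^2(S,W\Omega^1)=0$ and $\Br(S)\{p\}=0$. Conversely, if $\Br(S)=0$, then $\Tor(S)=1$. So $\sW^1(S)$ vanishes, and so does its subgroup $\Pic(S)\{p\}$.
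\end{proof}

\subsection{Examples}
We return to the two surfaces of \cite[Remark 3.9]{SY}.

\begin{example}\label{ex:K3}
Let $S$ be a K3 surface with $\rho(S)=22$ and Artin invariant $\sigma_0$. Assume that $S$ has a decomposition of the diagonal. This holds if $S$ is unirational, and also if $p \ge 5$ by \cite{F}. By \cite[II.7.2]{I},
\[
H^2(S,W\sO)=k[[V]], \qquad H^2(S,W\Omega^1)=\prod_{n \ge \sigma_0}k\,dV^n,
\]
where $F=0$ on $k[[V]]$ and $dV^n=0$ for $n<\sigma_0$. Both groups are killed by $p$. Hence $\Tor(S)=p$.

Let us compute $\Hom(\bH(S),\bH(S))$. We have $H^1_\ur(S)=0$. An element of $\Hom_R(\sW^+(S),\sW^+(S))$ is dual to a continuous endomorphism of the complex above, which is determined by the image $\sum a_jV^j$ of $1$. The relation $dV^{\sigma_0-1}=0$ forces $a_j=0$ for $j>0$, while $a_0$ is arbitrary. So these endomorphisms form the field $k$, which acts on $\sW^1(S)/(V-1)$. By Lemma \ref{lem:nu}, $\delta$ maps this $k$-vector space onto $\Br(S)$. The kernel $\Delta$ is isomorphic to the discriminant group of $\NS(S)$, of order $p^{2\sigma_0}$. Therefore
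\[
\Hom(\bH(S),\bH(S))=\{a \in k \mid a\Delta \subset \Delta\}
\]
is a finite field whose degree divides $2\sigma_0$. Its subring $\Chow^\nor_\Z(S,S)$ is a finite field too, and $H^3_\ur(S \times S)$ is finite. In particular the compatibility with $\delta$ in Definition \ref{def:H} is not automatic.
\end{example}

\begin{example}\label{ex:Enriques}
Let $S$ be a supersingular Enriques surface in characteristic two. It is unirational \cite{Bl}. By \cite[II.7.3]{I} (see also \cite[Remark 3.9]{SY}), we have $H^1_\ur(S)=\Br(S)=0$, and both $H^2(S,W\sO)$ and $H^2(S,W\Omega^1)$ are isomorphic to $k$ with $F=V=0$. Then $d=FdV=0$ as well. Thus $\Tor(S)=2$, and Theorem \ref{thm:A} reads
\[
0 \to \CH_0(S_{k(S)})_\Tor \to k \oplus k \to H^3_\ur(S \times S) \to 0.
\]
The first group is countable. Indeed, it is a quotient of $\CH^2(S \times S)/2$, and the algebraically trivial cycles form a divisible subgroup of countable index in $\CH^2(S \times S)$. So $H^3_\ur(S \times S)$ is uncountable if $k$ is. By contrast, away from $p$ all terms of \eqref{eq:SY} are finite.
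\end{example}

\section{Surfaces without a decomposition of the diagonal}

We now drop Setting \ref{set:S}. Together with Theorem \ref{thm:A}, the three propositions below prove Theorem \ref{thm:D}.

\subsection{Regular surfaces}

\begin{proposition}\label{prop:converse}
Suppose that $k$ has infinite transcendence degree over its prime field. Let $S$ be a smooth projective surface with $b_1(S)=0$. If $\Phi$ is injective on $\Chow^\nor_\Z(C,S)$ for every smooth projective curve $C$, then $S$ has a decomposition of the diagonal.
\end{proposition}
\begin{proof}
By Remark \ref{rem:b1}, some $m>0$ kills $H^1_\ur(S)$ and $\sW^1(S)$. Let $f : C \to S$ be a morphism. Since $\Br(C)=\sW^2(C)=0$, we have $\Phi(mf)=0$. Thus the generic fibre of $mf$ comes from $\CH_0(S)$. By specialization, $m[f(c)]$ is independent of $c \in C(k)$. Any two points of $S$ lie on an integral curve, so $mA_0(S)=0$, and the divisible group $A_0(S)$ vanishes. Over such a field $k$ this gives a decomposition of the diagonal \cite[Proposition 3.1.1]{KS}.
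\end{proof}

In the rest of the paper $k=\C$.

\begin{proposition}\label{prop:K3}
Let $T$ be a very general Enriques surface and $h : S \to T$ its K3 cover. The transpose $f$ of the graph of $h$ is a non-zero torsion element of $\Chow^\nor_\Z(T,S)$, and $\Phi(f)=0$.
\end{proposition}
\begin{proof}
The class $f$ is torsion because $T$ has a decomposition of the diagonal. We have $\Phi(f)=0$, since $H^1_\ur(S)=0$, $\Br(S)$ is divisible and $\Br(T)$ is finite. Suppose that $f=0$ in $\Chow^\nor_\Z(T,S)$. By Lemma \ref{lem:cycles}, the graph of $h$ is then a sum of cycles $z \times T$, $C \times D$ and $S \times Z$. Each of them induces the zero map $\Br(T) \to \Br(S)$. But $h^* : \Br(T) \to \Br(S)$ is non-zero for very general $T$, by Beauville's theorem \cite[Corollary 6.5]{B}.
\end{proof}

\subsection{Bielliptic surfaces}

\begin{proposition}\label{prop:biell}
There exist a bielliptic surface $S$, an abelian surface $T$, and an element $f$ of order two in $\Chow^\nor_\Z(T,S)$ such that $\Phi(f)=0$.
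\end{proposition}

We use the following result \cite[Th\'eor\`eme 1.1]{CT}, and an elementary lemma.

\begin{theorem}[Gabber, Colliot-Th\'el\`ene]\label{thm:gabber}
Let $X$ be a smooth projective complex variety, and let $\alpha \in H^i(X,\Z/2)$ be non-zero at the generic point. There exist an elliptic curve $E$ and $\chi \in H^1(E,\Z/2)$ such that $\alpha \cup \chi$ is non-zero at the generic point of $X \times E$.
\end{theorem}

For an isogeny $r : E \to E'$ of degree two, let $c(r) \in H^1(E',\Z/2)$ be its class as a double covering, and let $\hat r$ be the dual isogeny.

\begin{lemma}\label{lem:isog}
The class $c(r) \cup c(\hat r)$ vanishes at the generic point of $E' \times E$. If $E$ has no complex multiplication, no other non-zero element of $H^1(E',\Z/2) \otimes H^1(E,\Z/2)$ does.
\end{lemma}
\begin{proof}
Identify the tensor product with $\Hom(H^1(E',\Z/2),H^1(E,\Z/2))$. Its elements that vanish at the generic point are its divisor classes, that is, the maps $h^*$ with $h \in \Hom(E,E')$. The map $r^*$ has kernel spanned by $c(r)$ and image spanned by $c(\hat r)$, so it corresponds to $c(r) \cup c(\hat r)$. Without complex multiplication we have $\Hom(E,E')=\Z r$.
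\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:biell}]
\emph{Step 1: the surfaces.} Take an isogeny $r : B' \to B$ of degree two between elliptic curves without complex multiplication. Put $v=c(r)$ and $\chi'=c(\hat r)$, and complete $v$ to a basis $u,v$ of $H^1(B,\Z/2)$. By Lemma \ref{lem:isog} and Theorem \ref{thm:gabber}, there are $E$ and $\chi$ such that $u \cup \chi' \cup \chi$ is non-zero at the generic point of $B \times B' \times E$. Put $T=B' \times E$ and $K=\C(T)$, and let $\gamma$ be the image of this class in $H^3(B_K,\Q_2/\Z_2(2))$. By the Merkurjev--Suslin theorem, $\gamma$ is still non-zero over $K(B)$.

Write $\chi=c(\hat h)$, where $h : E \to E/\langle t\rangle$ is the quotient by a point of order two. Let $\wt B \to B$ be the covering defined by $u$ and $v$. Its group is $\Gamma=(\Z/2)^2$, and we view $u,v$ as characters of $\Gamma$. Let $a \in \Gamma$ act on $E$ by $y \mapsto (-1)^{v(a)}y+u(a)t$. Then $E/\Gamma \cong \P^1$, and $S:=(\wt B \times E)/\Gamma$ is a bielliptic surface. Let $g : S \to B$ be the projection.

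\emph{Step 2: the cycle.} The double covering of $S$ defined by $v$ is $S'=(\wt B \times E)/\ker(v)$. On $S'$, the class $u$ is that of the covering $\wt B \times E \to S'$. This covering is the pull-back of $h$ along $S' \to E/\langle t\rangle$. By Lemma \ref{lem:isog}, $u \cup \chi$ therefore vanishes over $K(S')$. A Brauer class that is split by the quadratic extension defined by $v$ has the form $v \cup \mu$. So over $K(S)$ we have
\[
u \cup \chi \cup \chi'=\mu \cup v \cup \chi'=0,
\]
again by Lemma \ref{lem:isog}. By \eqref{eq:kahn}, the class $f:=\beta(g^*\gamma) \in H^4(S_K,\Z(2))$ lies in $\CH_0(S_K)$. It is killed by two. Since $u$, $\chi$ and $\chi'$ lift to $\Z_2$-cohomology, $f$ is infinitely divisible in $H^4(S_K,\Z(2))$. Hence its classes with finite coefficients vanish, and $\Phi(f)=0$.

\emph{Step 3: non-vanishing.} The class $f$ dies over $\ol K$, and $\CH_0(S) \to \CH_0(S_{\ol K})$ is injective. So it suffices to show $f \ne 0$ in $\CH_0(S_K)$. If $f=0$, then $g^*\gamma$ comes from $H^3(S_K,\Q(2))$. Translations by torsion points act trivially on the rational Chow motive of $\wt B$. Hence the invariants of $\Gamma$ and of $\Gamma \times \Gamma$ in $H^3((\wt B \times E)_K,\Q(2))$ coincide, and pull-back along $S \to B \times \P^1$ gives
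\[
H^3(S_K,\Q(2)) \cong H^3(B_K,\Q(2)) \oplus (K^\times \otimes \Q).
\]
We can thus write
\begin{equation}\label{eq:gamma}
g^*(\gamma-\gamma')=[D] \cup \lambda,
\end{equation}
where $\gamma'$ comes from $H^3(B_K,\Q(2))$, $D$ is a fibre of $S \to \P^1$, and $\lambda \in K^\times \otimes \Q_2/\Z_2$. Put $G^i=H^i(K,\Q_2/\Z_2)$, and decompose $\gamma-\gamma'$ according to
\[
H^3(B_K,\Q_2/\Z_2)=G^3 \oplus (H^1(B,\Z_2) \otimes G^2) \oplus (H^2(B,\Z_2) \otimes G^1).
\]
The first component is the restriction to the origin of $B$. It is zero, since $u$ vanishes there and $H^3(-,\Q(2))$ vanishes on fields. The right hand side of \eqref{eq:gamma} has zero cup product with $H^3(S,\Z_2)$. The map $g_* : H^3(S,\Z_2) \to H^1(B,\Z_2)$ is onto, because $g$ is a fibre bundle with connected fibres. By the projection formula, the second component is zero as well. The third component vanishes over the field $K(B)$, and so does $\gamma'$. Hence $\gamma$ vanishes over $K(B)$, contrary to Step 1.
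\end{proof}

The surface just constructed is bielliptic of type $2$, like Alexandrou's surfaces without a universal zero-cycle \cite{A}. This suggests the following question.

\begin{problem}\label{prob}
Let $S$ be a complex surface whose Chow group of zero-cycles is representable. Is $\Phi$ injective for all $T$ if and only if $S$ has a universal zero-cycle?
\end{problem}

\begin{remark}
Known results already show that Theorem \ref{thm:B} does not extend to threefolds. A very general quartic double solid is unirational and has $H^i_\ur=0$ for all $i>0$ (see \cite{CV} for $i=3$). By Voisin's theorem \cite{Vo}, its identity is non-zero in $\Chow^\nor_\Z$.
\end{remark}

\end{document}
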